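\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\DeclareMathOperator{\Ht}{Ht}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\vol}{vol}

\title{An elementary proof of the Laga--Thorne height bound\\ for odd degree points of hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Laga and Thorne proved a lower bound for the Weil height of the points of odd degree at most $2g-1$ on $100\%$ of hyperelliptic curves of genus $g$ over $\Q$.
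We give a short proof of their theorem, with the same constant.
A block determinant replaces their use of coherent duality, and a count of integer matrices in a box replaces their equidistribution theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Results}

Fix an integer $g\geq 1$ and put $n=2g+2$.
A binary form $f(x,y)=f_0x^n+\dots+f_ny^n\in\Z[x,y]$ of nonzero discriminant defines a curve
\[ X_f\colon z^2=f(x,y) \]
of genus $g$ in $\bbP(1,1,g+1)$.
Write $\Ht(f)=\max|f_i|$, and let $\mathcal F(X)$ be the set of such forms with $\Ht(f)\leq X$.
A property holds for $100\%$ of $f$ if the proportion of $\mathcal F(X)$ having it tends to $1$ as $X\to\infty$.

By work of Bhargava \cite{Bha} and Bhargava--Gross--Wang \cite{BGW}, many locally soluble $X_f$ have no rational point, and indeed no point of odd degree.
Laga and Thorne \cite{LT} showed that when such points exist, they are rarely small.
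For $100\%$ of binary quartics, for instance, the logarithmic Weil height $h((x:y))$ of each rational point $(x:y:z)$ is at least $(\frac54-\epsilon)\log\Ht(f)$.
This is the case $g=1$ of their main result \cite[Theorem 1.2]{LT}.

\begin{theorem}[Laga--Thorne]\label{thm_main}
Fix $\epsilon>0$. For $100\%$ of $f$, the inequality
\begin{equation}\label{eq_main}
m\cdot h((x:y))\geq\Big(1+\frac1{2g+2}-\epsilon\Big)\log\Ht(f)
\end{equation}
holds for all odd $m\leq 2g-1$ and all points $(x:y:z)\in X_f(\overline\Q)$ of degree $m$.
\end{theorem}

We give an elementary proof of Theorem \ref{thm_main}, and deduce the version for effective divisors \cite[Theorem 6.5]{LT} as Corollary \ref{cor_divisors}.
The only results we quote are Hermite's inequality for lattice bases and the basic properties of the Mahler measure.

\subsection{Methods}

We keep the plan of \cite{LT}, which Laga and Thorne first used for curves with a rational Weierstrass point \cite{LTodd}.
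A point of odd degree gives a lattice with two integral symmetric bilinear forms $A,B$ such that $\det(xA-yB)=\pm f$.
If the point has small height, the lattice has a short vector for a suitable inner product, and few $f$ admit such a lattice.
The inner product we use is their reduction covariant.
Most of \cite{LT} is devoted to constructing the lattice and to showing that short vectors are rare, and we replace both arguments.

For rational points, the lattice was written down by Bhargava \cite[\S2]{Bha}.
Divisors of higher degree are treated in \cite{BGW}, with corrections by Swaminathan \cite[Appendix 4A]{Swa}.
To obtain a lattice containing a prescribed vector, Laga and Thorne use reflexive sheaves on a model of $X_f$ over $\Z$, Grothendieck duality, and a vanishing theorem on the nonreduced fibres \cite[\S\S2--4]{LT}.
We start instead from the known fact that a polynomial of \emph{odd} degree always has such a lattice, with an explicit basis.
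Let $U$ be the minimal polynomial of the $x$-coordinate of the point.
Then $fU$ and $U$ both have odd degree.
Because $f$ is a square modulo $U$, we can cancel the lattice of $U$ from that of $fU$, and a lattice for $f$ remains.
No prime has to be examined separately.
The cancellation is the usual passage from an isotropic subspace $\Gamma$ to $\Gamma^\perp/\Gamma$, familiar from the theory of Witt groups.
Bhargava--Shankar--Wang \cite{BSW} also reach odd degree by multiplication, passing from $f$ to $xf$ in their study of squarefree discriminants.

For the second step, Laga and Thorne prove that the reduction covariant equidistributes in the space of lattices \cite[\S5]{LT}.
Their proof relies on the fundamental sets, cusp estimates and volume computations of \cite[\S4]{Bha}.
An upper bound is enough, and we prove one directly.
In a reduced basis, the matrices of $A$ and $B$ lie in a box determined by the lengths of the basis vectors.
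We count the integer points of the box and divide by the number of triangular changes of basis that we know to stay inside it.
This is a discrete form of Bhargava's averaging argument.
As in his treatment of the cusp, the possible boxes are restricted because a large block of zeros would make $f$ reducible.
We do not recover the equidistribution theorem itself.

\subsection{Organization}

In \S\ref{sec_lattices} we construct the lattice and estimate the length of its special vector.
In \S\ref{sec_count} we count the polynomials whose lattice has a short vector.
In \S\ref{sec_heights} we deduce Theorem \ref{thm_main} and its version for divisors.
All constants implied by $\ll$ and $O(\cdot)$ depend only on $n$, and `irreducible' means irreducible over $\Q$ unless another field is named.

\section{Construction of integral pencils}\label{sec_lattices}

In this section and the next we work with polynomials in one variable.

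\subsection{Pencils attached to a polynomial}

A \emph{pencil} on a finite-dimensional $\Q$-vector space is a $\Q[t]$-valued form $Q=tA-B$, where $A$ and $B$ are symmetric bilinear forms.
A lattice $M$, always of full rank, is \emph{integral} if $A$ and $B$ take integer values on it.
We write $\det(Q|M)\in\Q[t]$ for the Gram determinant of $Q$ in any $\Z$-basis of $M$, and use the same notation for other bilinear forms.

Let $F=F_0x^N+\dots+F_N\in\Z[x]$ be separable of degree $N\geq1$, and put $L_F=\Q[x]/(F)$.
We use the same letter for a polynomial and for its class in $L_F$.
Define
\[ \tau_F(u)=\sum_{F(\omega)=0}\frac{u(\omega)}{F'(\omega)}\qquad(u\in L_F), \]
where $\omega$ runs over the complex roots of $F$. Lagrange interpolation gives
\begin{equation}\label{eq_lagrange}
\tau_F(x^i)=0\quad(0\leq i\leq N-2),\qquad \tau_F(x^{N-1})=1/F_0 .
\end{equation}
For $\rho\in L_F^\times$, let $Q_{F,\rho}=tA-B$ be the pencil on $L_F$ with
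\[ A(u,v)=\tau_F(uv/\rho),\qquad B(u,v)=\tau_F(xuv/\rho), \]
and put $Q_F=Q_{F,1}$.
We have $B(u,v)=A(u,xv)$, and multiplication by $x$ has characteristic polynomial $F(t)/F_0$. So every lattice $M\subset L_F$ satisfies
\begin{equation}\label{eq_det}
\det(Q_{F,\rho}|M)=\det(A|M)\cdot F(t)/F_0 .
\end{equation}

\subsection{Polynomials of odd degree}

The following lemma is known.
For $N\geq3$ the lattice is the ideal $I_F^{(N-3)/2}$ studied by Wood \cite{Woo11,Woo14}, and it is used in this way in \cite[\S2]{Bha}.
We include a direct proof.

\begin{lemma}\label{lem_odd}
If $N=2k+1$, then $(L_F,Q_F)$ has an integral lattice $\Lambda_F$ which contains $x^i$ for $0\leq i<k$ and satisfies $\det(Q_F|\Lambda_F)=\pm F(t)$.
\end{lemma}

\begin{proof}
Put $\zeta_j=F_0x^j+F_1x^{j-1}+\dots+F_j$, and consider the lattices
\[ \Lambda_F=\langle 1,x,\dots,x^{k-1},\zeta_k,\dots,\zeta_{N-1}\rangle\ \subset\ \Pi=\langle1,x,\dots,x^{N-1}\rangle . \]
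For $0\leq i,j<N$, the number $\tau_F(x^i\zeta_j)$ is an integer by \eqref{eq_lagrange}.
Indeed, it is $0$ or $1$ if $i+j<N$, and otherwise it is $0$ because $x^i\zeta_j-x^{i+j-N}F$ has degree less than $i$.
Since $x\zeta_{N-1}=-F_N$ in $L_F$, we also have $x\Lambda_F\subset\Pi$.
Hence $Q_F(u,\zeta_j)\in\Z[t]$ for all $u\in\Lambda_F$.
The remaining Gram entries $Q_F(x^i,x^j)$, with $i,j<k$, vanish by \eqref{eq_lagrange}.
Thus $\Lambda_F$ is integral.

By \eqref{eq_lagrange}, $\det(A|\Pi)=\pm F_0^{-N}$.
As $\Lambda_F$ has index $|F_0|^{k+1}$ in $\Pi$, we get $\det(A|\Lambda_F)=\pm F_0$, and \eqref{eq_det} finishes the proof.
\end{proof}

\subsection{Cancellation}

\begin{proposition}\label{prop_cancel}
Let $f\in\Z[x]$ have degree $n$, and let $U\in\Z[x]$ be primitive of odd degree $m\leq n-3$.
Suppose that $fU$ is separable and that $f$ is a square in $L_U$.
Then $(L_f,Q_{f,U})$ has an integral lattice $M$ with $U\in M$ and $\det(Q_{f,U}|M)=\pm f(t)$.
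\end{proposition}

\begin{proof}
Write $f=\beta^2$ with $\beta\in L_U^\times$, and identify $L_{fU}$ with $L_f\times L_U$.
The derivative of $fU$ equals $f'U$ at the roots of $f$, and $\beta^2U'$ at the roots of $U$. Therefore
\[ Q_{fU}(u,v)=Q_{f,U}(u,v)+Q_U(u/\beta,v/\beta)\qquad(u,v\in L_{fU}). \]
Give $L_f\oplus L_U\oplus L_U$ the pencil $Q=Q_{f,U}\oplus Q_U\oplus(-Q_U)$.
By Lemma \ref{lem_odd}, applied to $fU$ and to $U$, the lattice
\[ \Lambda=\{(u \bmod f,\ \beta^{-1}(u\bmod U),\ v) : u\in\Lambda_{fU},\ v\in\Lambda_U\} \]
is integral, with $\det(Q|\Lambda)=\pm f(t)U(t)^2$.
Since $m<(n+m-1)/2$, we have $U\in\Lambda_{fU}$, and so $(U,0,0)\in\Lambda$.

The subspace $\Gamma=\{(0,v,v):v\in L_U\}$ is orthogonal to $E=L_f\oplus\Gamma$.
Let $M_0$ be the image of $\Lambda\cap E$ under the projection $E\to L_f$.
This projection preserves the pencils, so $M_0$ is an integral lattice, and it contains $U$.
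Extend a $\Z$-basis of $\Lambda\cap\Gamma$ to one of $\Lambda\cap E$, and then to one of $\Lambda$.
The Gram matrix of $Q$ becomes
\[ \begin{pmatrix}0&0&C\\0&G&*\\C^{\mathsf T}&*&*\end{pmatrix}, \]
where $C$ is an $m\times m$ matrix over $\Z[t]$ and $G$ is a Gram matrix of $Q_{f,U}$ on $M_0$. Hence
\[ (\det C)^2\det G=\pm f(t)U(t)^2 . \]
By \eqref{eq_det}, $\det G$ is a constant multiple of $f(t)$.
So $\det C=cU(t)$ for some $c\in\Q^\times$, and $\det G=\pm f(t)/c^2$.
Because $U$ is primitive, $c$ is an integer.
Choose a basis of $M_0$ whose first vector is proportional to $U$, and multiply its last vector by $c$.
The resulting vectors span a lattice $M$ with the required properties.
\end{proof}

\subsection{The length of the special vector}

For $\omega\in\C$ write $\langle\omega\rangle=\max(1,|\omega|)$.
The Mahler measure of a nonzero $F\in\Z[x]$ with leading coefficient $F_0$ is $\mu(F)=|F_0|\prod\langle\omega\rangle$, the product running over the roots of $F$ with multiplicity.
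It is multiplicative, and (see \cite[\S1.6]{BG})
\begin{equation}\label{eq_mahler}
1\leq\mu(F)\leq(\deg F+1)\Ht(F),\qquad \log\mu(U)=\deg U\cdot h((\alpha:1)),
\end{equation}
where $U\in\Z[x]$ is the primitive minimal polynomial of an algebraic number $\alpha$.
For separable $f\in\R[x]$ of degree $n$, put
\[ \Phi(f)=\sum_{f(\omega)=0}\frac{\langle\omega\rangle^{n-2}}{|f'(\omega)|}. \]

\begin{definition}\label{def_short}
Let $R>0$. A polynomial $f\in\Z[x]$ of degree $n$ is \emph{$R$-short} if there are a Euclidean lattice $M$ of rank $n$ and symmetric bilinear forms $A,B\colon M\times M\to\Z$ such that:
\begin{enumerate}
\item $\det((tA-B)|M)=\pm f(t)$;
\item $|A(u,v)|\leq\|u\|\|v\|$ and $|B(u,v)|\leq\|u\|\|v\|$ for all $u,v\in M$;
\item $\covol(M)^2=\mu(f)$;
\item $M$ has a nonzero vector of length at most $R$.
\end{enumerate}
\end{definition}

The inner product in the next proof is that of \cite[Construction 3.9]{LT}, written in coordinates.
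The two computations made with it correspond to \cite[Lemma 3.11 and Proposition 4.7]{LT}.

\begin{proposition}\label{prop_short}
Let $f$ and $U$ be as in Proposition \ref{prop_cancel}. Then $f$ is $R$-short whenever $R^2\geq2^n\mu(U)\Phi(f)$.
\end{proposition}

\begin{proof}
Take $M$ and $tA-B=Q_{f,U}$ from Proposition \ref{prop_cancel}, so that (1) holds. With $\omega$ running over the roots of $f$, the forms are
\[ A(u,v)=\sum_\omega\frac{u(\omega)v(\omega)}{U(\omega)f'(\omega)},\qquad
B(u,v)=\sum_\omega\frac{\omega\,u(\omega)v(\omega)}{U(\omega)f'(\omega)} . \]
Give $L_f\otimes\R$ the inner product
\[ H(u,v)=\sum_\omega\frac{\langle\omega\rangle\,u(\omega)\overline{v(\omega)}}{|U(\omega)f'(\omega)|}, \]
which is real because the set of roots is stable under conjugation.
Then (2) follows from the Cauchy--Schwarz inequality.
Both $A$ and $H$ are diagonal in the coordinates $u(\omega)$, and comparing their diagonal entries gives
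\[ \det(H|M)=|\det(A|M)|\prod_\omega\langle\omega\rangle=|f_0|\prod_\omega\langle\omega\rangle=\mu(f). \]
This is (3). Finally, the inequality $|\omega-\alpha|\leq2\langle\omega\rangle\langle\alpha\rangle$ gives $|U(\omega)|\leq2^m\langle\omega\rangle^m\mu(U)$. So the nonzero vector $U\in M$ satisfies
\[ \|U\|^2=\sum_\omega\frac{\langle\omega\rangle\,|U(\omega)|}{|f'(\omega)|}\leq2^m\mu(U)\Phi(f)\leq R^2. \qedhere \]
\end{proof}

\section{Counting pencils with a short vector}\label{sec_count}

We now show that few irreducible polynomials of height at most $X$ are $R$-short, once $R$ is somewhat smaller than $X^{1/(2n)}$.

\subsection{An inequality}

For $a\in\R$ write $a^+=\max(a,0)$.
In the lemma below, the first sum will measure the size of a box of pairs of matrices, and the second the number of points of the box that come from a single polynomial.

\begin{lemma}\label{lem_ineq}
Let $\ell_1\leq\dots\leq\ell_n$ be real numbers with sum $s$, and suppose that $\ell_i+\ell_{n-i}\geq0$ for $1\leq i<n$. Then
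\[ 2\sum_{i\leq j}(\ell_i+\ell_j)^+-\sum_{i<j}(\ell_j-\ell_i)\ \leq\ 2(n+1)s-\ell_n+\ell_1^+ . \]
\end{lemma}

\begin{proof}
Put $d_{ij}=(-\ell_i-\ell_j)^+$, so that $(\ell_i+\ell_j)^+=\ell_i+\ell_j+d_{ij}$.
For every $i$ we have $\ell_i+\ell_n\geq\ell_1+\ell_{n-1}\geq0$, so $d_{in}=0$. Hence
\[ 2\sum_{i\leq j}(\ell_i+\ell_j)^+=2(n+1)s+\sum_{i=1}^n\Big(d_{ii}+\sum_{j=1}^{n-1}d_{ij}\Big). \]
Using $-\ell_i\leq\ell_n$ and $-\ell_j\leq\ell_{n-j}$, we bound the two kinds of term in the bracket by
\[ d_{ii}\leq\ell_n-\ell_i,\qquad d_{ij}\leq(\ell_{n-j}-\ell_i)^+ . \]
These $n^2$ upper bounds add up to $\sum_{i,k}(\ell_k-\ell_i)^+=\sum_{i<k}(\ell_k-\ell_i)$.

Two of them can be improved. Put $r=n/2$, so that $\ell_r\geq0$ by hypothesis.
Then $d_{rr}=0$, so the first bound for $i=r$ can be lowered by $\ell_n-\ell_r$.
Also $d_{1r}\leq(-\ell_1)^+=\ell_1^+-\ell_1$, so the second bound for $(i,j)=(1,r)$ can be lowered by $\ell_r-\ell_1^+$.
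The total saving is $\ell_n-\ell_1^+$.
\end{proof}

\subsection{The counting theorem}

We use Hermite's inequality in the following form: every Euclidean lattice $M$ of rank $n$ has a basis $b_1,\dots,b_n$ with $\prod\|b_i\|\leq2^{n(n-1)/4}\covol(M)$. See for example \cite[\S1]{LLL}.

\begin{theorem}\label{thm_count}
Let $X\geq2$ and $R\geq1$. The number of irreducible $R$-short polynomials $f\in\Z[x]$ of degree $n$ with $\Ht(f)\leq X$ is
\[ \ll R\,X^{n+1-\frac1{2n}}(\log X)^n . \]
\end{theorem}

\begin{proof}
For each such $f$, choose $M,A,B$ as in Definition \ref{def_short}, and a basis of $M$ as in Hermite's inequality with $\|b_1\|\leq\dots\leq\|b_n\|$.
Let $\ell_i$ be the least integer with $n\|b_i\|\leq2^{\ell_i}$.
We call $\ell=(\ell_1,\dots,\ell_n)$ the \emph{type} of $f$, and put $s=\sum\ell_i$.

We first determine which types can occur.
Let $w\in M$ be nonzero with $\|w\|\leq R$, and pick $i$ such that the coefficient of $b_i$ in $w$ is nonzero.
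Then $w$ and the $b_j$ with $j\neq i$ span a sublattice of finite index, so $\covol(M)\leq\|w\|\prod_{j\neq i}\|b_j\|$.
It follows that $\|b_1\|\leq\|b_i\|\ll R$.
Moreover $\covol(M)^2=\mu(f)\ll X$. Thus
\begin{equation}\label{eq_type}
2^{\ell_1^+}\ll R,\qquad 2^{2s}\ll X .
\end{equation}

Suppose that $\ell_i+\ell_{n-i}<0$ for some $1\leq i<n$.
For $p\leq i$ and $q\leq n-i$, the integers $A(b_p,b_q)$ and $B(b_p,b_q)$ then have absolute value less than $1$, and so vanish.
The Gram matrix of $tA-B$ has an $i\times(n-i)$ block of zeros in its top left corner.
Its determinant $\pm f(t)$ is therefore, up to sign, a product of two determinants of sizes $i$ and $n-i$, which contradicts the irreducibility of $f$.
So $\ell$ satisfies the hypothesis of Lemma \ref{lem_ineq}.
Summing that hypothesis over $i$ gives $\ell_n\leq s$, and then $\ell_1\geq-\ell_{n-1}\geq-s$.
By \eqref{eq_type}, only $O((\log X)^n)$ types occur.

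Now fix a type $\ell$.
Let $\mathcal B$ be the set of pairs of symmetric integer $n\times n$ matrices whose $(i,j)$ entries have absolute value at most $2^{\ell_i+\ell_j}$. Then
\[ \#\mathcal B\ll\prod_{i\leq j}2^{2(\ell_i+\ell_j)^+}. \]
Given $f$ of type $\ell$, consider the $\prod_{i<j}2^{\ell_j-\ell_i}$ bases of $M$ of the form
\[ b_j'=b_j+\sum_{i<j}\gamma_{ij}b_i,\qquad \gamma_{ij}\in\Z,\quad 0\leq\gamma_{ij}<2^{\ell_j-\ell_i}. \]
Each has $\|b_j'\|\leq2^{\ell_j}$, so the Gram matrices of $A$ and $B$ in this basis form an element of $\mathcal B$.
These elements are distinct.
For if two bases gave the same pair, the unipotent automorphism of $M$ taking one to the other would preserve $A$ and $B$, and hence commute with $A^{-1}B$.
The eigenvalues of $A^{-1}B$ are the $n$ distinct roots of $f$, so the automorphism would be diagonalizable over $\C$, and therefore trivial.

An element of $\mathcal B$ determines $f$ up to sign.
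By Lemma \ref{lem_ineq}, the inequality $\ell_n\geq s/n$ and \eqref{eq_type}, the number of $f$ of type $\ell$ is therefore at most
\[ \frac{2\,\#\mathcal B}{\prod_{i<j}2^{\ell_j-\ell_i}}
\ \ll\ 2^{2(n+1)s-\ell_n+\ell_1^+}
\ \leq\ 2^{\ell_1^+}\,(2^{2s})^{n+1-\frac1{2n}}
\ \ll\ R\,X^{n+1-\frac1{2n}} . \]
Summing over the types proves the theorem.
\end{proof}

\section{Height bounds for points and divisors}\label{sec_heights}

We return to binary forms, and identify $f(x,y)$ with the polynomial $f(x,1)$.

\subsection{A family of density one}

Let $\mathcal G(X)$ be the set of $f\in\mathcal F(X)$ such that:
\begin{enumerate}
\item $f_0$ is not a square (in particular $f_0\neq0$), and $f$ is irreducible;
\item $\Phi(f)\leq X^{-1}\log X$.
\end{enumerate}

\begin{lemma}\label{lem_density}
As $X\to\infty$, we have $\#\mathcal G(X)\sim\#\mathcal F(X)\sim(2X)^{n+1}$.
\end{lemma}

\begin{proof}
We check that each condition holds for all but $o(X^{n+1})$ integer points of $[-X,X]^{n+1}$.
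This is clear for the condition on $f_0$.
The proportion of binary forms of degree $n$ over $\mathbb F_p$ that are irreducible over $\mathbb F_p$ tends to $1/n$ as $p\to\infty$.
By the Chinese remainder theorem, the integral forms that are irreducible modulo no prime thus have density zero.

The function $\Phi$ is continuous on the set of real forms with $f_0\neq0$ and nonzero discriminant.
This set is open and its complement has measure zero.
Given $\eta>0$, it therefore contains a finite union $\Omega\subset[-1,1]^{n+1}$ of closed boxes with $\vol(\Omega)>2^{n+1}-\eta$, and $\Phi$ is bounded on $\Omega$.
Since $\Phi(f)=X^{-1}\Phi(f/X)$, condition (2) holds throughout $X\Omega$ when $X$ is large.
The number of integer points in $X\Omega$ is asymptotic to $\vol(\Omega)X^{n+1}$, and $\eta$ was arbitrary.
\end{proof}

\subsection{Points of odd degree}

\begin{proof}[Proof of Theorem \ref{thm_main}]
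We may assume that $\epsilon<1/n$ and $X\geq2$.
Suppose that $f\in\mathcal G(X)$, and that \eqref{eq_main} fails for a point $P$ of odd degree $m\leq2g-1=n-3$.
The points with $y=0$ have degree $2$, as $f_0$ is not a square, so we can write $P=(\alpha:1:\beta)$.
The degree $[\Q(\alpha,\beta):\Q(\alpha)]$ is at most $2$ and divides $m$, so $\beta\in\Q(\alpha)$.
Hence the primitive minimal polynomial $U\in\Z[x]$ of $\alpha$ has degree $m$, and $f$ is a square in $L_U\cong\Q(\alpha)$.
The product $fU$ is separable, since its factors are irreducible of different degrees.

By \eqref{eq_mahler} and the failure of \eqref{eq_main}, we have $\mu(U)\leq X^{1+1/n-\epsilon}$.
Proposition \ref{prop_short} now shows that $f$ is $R$-short, where
\[ R^2=2^nX^{1/n-\epsilon}\log X\geq1 . \]
By Theorem \ref{thm_count}, the number of such $f$ is $\ll X^{n+1-\epsilon/2}(\log X)^{n+1/2}$, which is $o(X^{n+1})$.
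Together with Lemma \ref{lem_density}, this proves the theorem.
\end{proof}

\subsection{Divisors of odd degree}

Let $D$ be an effective divisor on $X_f$ defined over $\Q$.
Its pushforward to $\bbP^1$ is the divisor of zeros of a primitive form $U_D\in\Z[x,y]$, unique up to sign.
Following \cite{LT}, put $h(D)=\log\Ht(U_D)$.

\begin{corollary}\label{cor_divisors}
Fix $\epsilon>0$. For $100\%$ of $f$, all such divisors $D$ of odd degree at most $2g-1$ satisfy
\[ h(D)\geq\Big(1+\frac1{2g+2}-\epsilon\Big)\log\Ht(f). \]
\end{corollary}

\begin{proof}
We may assume that $f_0$ is not a square.
Since $D$ has odd degree, its support contains a point $(\alpha:1:\beta)$ of odd degree $m\leq2g-1$.
As above, the primitive minimal polynomial $U$ of $\alpha$ has degree $m$.
It divides $U_D(x,1)$ in $\Z[x]$ by Gauss's lemma, so \eqref{eq_mahler} gives
\[ m\cdot h((\alpha:1))=\log\mu(U)\leq\log\mu(U_D(x,1))\leq h(D)+\log n . \]
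Now apply Theorem \ref{thm_main} with $\epsilon/2$ in place of $\epsilon$, and discard the finitely many $f$ with $\Ht(f)^{\epsilon/2}<n$.
\end{proof}

\end{document}
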